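\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\st}{\operatorname{star}}

\begin{document}

\title[Flag vectors of multiplicial polytopes]{Equations and inequalities for flag vectors of multiplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer proved that the flag vector of a multiplicial $d$-polytope is a linear function of its $f$-vector, so that these flag vectors span a space of dimension at most $d$. Here the function is given in closed form, and the dimension is shown to be exactly $d$. For odd $d$ the ordinary polytopes span this space, as conjectured by Bayer, Bruening and Stewart. The flag vector is equivalent to a pair consisting of the toric $h$-vector and the defect in the Dehn--Sommerville equations. The possible defects are characterized, and so are the toric $h$-vectors of order-multiplicial polytopes. A lower bound theorem is proved: among order-multiplicial $d$-polytopes with a given number of vertices, the multiplex has the fewest $j$-faces for every $j\le d-3$. Finally, the largest possible size of a facet of an order-multiplicial polytope is found in every dimension $d\ge4$.
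\end{abstract}

\maketitle

\section{Introduction}

The face numbers of simplicial polytopes are well understood. Their linear relations are the Dehn--Sommerville equations, their minimum values are given by Barnette's lower bound theorem \cite{Barnette}, and they are characterized by the $g$-theorem of Billera and Lee \cite{BL} and Stanley \cite{Sta80}. Few classes of nonsimplicial polytopes are known to admit results of this kind.

One candidate is the class of multiplicial polytopes, in which the role of the simplex is taken by the multiplex of Bisztriczky \cite{Bisz-mult}. Bayer \cite{Bayer04} proved that every flag number of a multiplicial $d$-polytope is a linear combination of $1,f_0,\ldots,f_{d-2}$. Her proof is inductive, and gives no closed formula for the coefficients. It bounds the dimension of the span of the flag vectors by $d$. Computations with Bisztriczky's ordinary polytopes \cite{Bisz-ord,Dinh} showed that the bound is attained for odd $d\le37$, and Bayer, Bruening and Stewart \cite{BBS} conjectured a spanning set for every odd $d\ge5$. Later Bayer \cite{Bayer05} explained the $h$-vectors of ordinary polytopes by a shelling and a triangulation.

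In Sections 2 and 3 we give the closed formula, prove that the dimension is always $d$, and prove the conjecture. The main observation is that the quotient of a multiplicial polytope by a quadrilateral face is simplicial, and that the $g$-vectors of these quotients add up to the defect in the Dehn--Sommerville equations. This also yields a complete characterization of the defects. The remaining sections concern order-multiplicial polytopes, the class that Bisztriczky calls multiplicial. Section 4 characterizes their toric $h$-vectors. Section 5 contains the lower bound theorem. Section 6 shows that Bayer's 4-polytopes with a large facet are optimal, and solves the same problem in all higher dimensions. We do not obtain a characterization of the whole flag vector; Section 7 lists what remains open.

We begin with the definitions and the known results that will be used. Faces are often identified with their vertex sets.

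\begin{definition}[\cite{Bisz-mult}]
For $n\ge r\ge2$, the \emph{multiplex} $M^{r,n}$ is the $r$-polytope with vertices $x_0<x_1<\cdots<x_n$ and facets $F_0=\{x_0,\ldots,x_{r-1}\}$, $F_n=\{x_{n-r+1},\ldots,x_n\}$, and
$$F_j=\{x_l: 0<|l-j|\le r-1\}\qquad(0<j<n).$$
Points and segments are also regarded as multiplexes.
\end{definition}

\begin{definition}[\cite{Bayer04}]
A polytope is \emph{multiplicial} if its proper faces are multiplexes. It is \emph{order-multiplicial} if its vertices have a linear order that makes each proper face a multiplex in the induced order.
\end{definition}

For $S\subseteq\{0,\ldots,d-1\}$, the flag number $f_S(P)$ counts the chains of faces of the $d$-polytope $P$ whose set of dimensions is $S$. For $S=\{s_1<\cdots<s_k\}$ with $s_k=r\ge2$, put
\begin{align*}
\alpha_S&=\frac{(r+1)!}{(s_1+1)!\,(s_2-s_1)!\cdots(s_k-s_{k-1})!},\\
\beta_S&=\frac{1}{(r+1)r(r-1)}\sum_{j=1}^{k-1}(s_j+1)(s_{j+1}-s_j)(s_{j+1}-1).
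\end{align*}

\begin{theorem}[\cite{Bisz-mult,BBS}]\label{background}
The multiplex $M^{r,n}$ exists for all $n\ge r\ge2$, and has the following properties.
\begin{enumerate}
\item Each face is a multiplex in the induced order. The dual polytope is a multiplex in the order $F_0,\ldots,F_n$.
\item It has $\binom{r+1}{i+1}+(n-r)\binom{r-1}{i}$ faces of dimension $i$. More generally, if $\max S=r$, then $f_{S\setminus\{r\}}=\alpha_S(1+(n-r)\beta_S)$. This is the flag vector of the $(r-2)$-fold pyramid over an $(n-r+3)$-gon.
\item If $r\ge3$, its nontriangular $2$-faces are the quadrilaterals
$$Q_i=\{x_i,x_{i+1},x_{i+r},x_{i+r+1}\}\qquad(0\le i<n-r).$$
The diagonals of $Q_i$ are $x_ix_{i+r+1}$ and $x_{i+1}x_{i+r}$.
\end{enumerate}
\end{theorem}

The \emph{toric} polynomials $h(P,t)=\sum h_it^{d-i}$ and $g(P,t)=\sum_{i\le d/2}g_it^i$, where $g_0=h_0$ and $g_i=h_i-h_{i-1}$, are defined by $g(\emptyset,t)=1$ and
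$$h(P,t)=\sum_{G\ne P}g(G,t)(t-1)^{d-1-\dim G},$$
the sum being over faces. They satisfy $h_i=h_{d-i}$ \cite{Sta87}. It follows from Theorem~\ref{background}(2) that $g(M^{r,n},t)=1+(n-r)t$; see \cite{Bayer04}. As in \cite{Bayer05}, we also use the numbers $h'_i$ given by
$$h'(P,t)=\sum_{i=0}^dh'_it^{d-i}=\sum_{i=0}^df_{i-1}(t-1)^{d-i}.$$
We have $h'_0=1$, and Euler's formula says that $h'_d=1$. For simplicial polytopes $h'=h$. An \emph{$M$-sequence} is the Hilbert function of a standard graded commutative algebra over a field.

\begin{theorem}[\cite{BL,Sta80}]\label{gthm}
A sequence $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is the $g$-vector of a simplicial $d$-polytope if and only if it is an $M$-sequence. Moreover, the real face ring of the boundary of a simplicial $d$-polytope has a quotient $H$ by a linear system of parameters, and an element $\eta\in H_1$, such that $\eta^{j-i}:H_i\to H_j$ is injective whenever $i\le j$ and $i+j\le d$.
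\end{theorem}

Every polytope of dimension at most three is multiplicial. From now on $d\ge4$ and $m=\lfloor(d-1)/2\rfloor$.

\section{General multiplicial polytopes}

Let $P$ be a multiplicial $d$-polytope. The \emph{excess} of a face $F$ is $e(F)=f_0(F)-\dim F-1$. The total excess of the $r$-faces is $E_r=f_{0,r}-(r+1)f_r$. Apart from the face numbers and $f_{0,1}=2f_1$, every flag number $f_S$ with $S\neq\emptyset$ is covered by the following formula.

\begin{theorem}\label{formula}
If $P$ is a multiplicial $d$-polytope and $\max S=r\ge2$, then $f_S=\alpha_S(f_r+\beta_SE_r)$, where
$$E_r=\sum_{j=r-1}^{d-1}\left[(-1)^{j-r+1}+(-1)^{d-j}\binom{j}{r-1}\right]f_j.$$
\end{theorem}

\begin{proof}
The first equation is obtained as in \cite{Bayer04}, by summing Theorem~\ref{background}(2) over the $r$-faces. To find $E_r$, let $\varphi(t)=\sum_{j=-1}^{d-1}f_jt^{j+1}$. For each face $F\ne P$, Theorem~\ref{background}(2) gives
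$$\sum_{G\subseteq F}t^{\dim G+1}=(1+t)^{\dim F+1}+e(F)\,t(1+t)^{\dim F-1}.$$
Multiply by $(-1)^{\dim F+1}$ and sum over $F\ne P$. By Euler's formula for the quotient $P/G$, each face $G\ne P$ receives total weight $(-1)^d$. Thus
$$(-1)^d\varphi(t)=\varphi(-1-t)+t\sum_rE_r(-1-t)^{r-1}.$$
Replace $t$ by $-1-t$ and use $\varphi(-1)=(-1)^d$. The result is
$$(1+t)\sum_rE_rt^{r-1}=\sum_{j=0}^{d-1}f_j\left[t^{j+1}-(-1)^{j+1}+(-1)^{d-j}(1+t)^{j+1}\right].$$
Now divide by $1+t$ and compare coefficients.
\end{proof}

Each $2$-face of $P$ lies in a 3-dimensional multiplex, so it is a triangle or a quadrilateral. The letter $Q$ will always denote a quadrilateral face. If $P$ is order-multiplicial, we write $Q=\{a'<a<b<b'\}$ and call $ab$ the \emph{short diagonal}. In that case, for a proper face $F\supseteq Q$, let $\operatorname{mid}(F)$ be the set of vertices of $F$ strictly between $a$ and $b$.

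\begin{lemma}\label{quotient}
Let $P$ be a multiplicial $d$-polytope. Each quotient $P/Q$ is a simplicial $(d-3)$-polytope, and $E_r=\sum_Qf_{r-3}(P/Q)$ for $2\le r\le d-1$. If $P$ is order-multiplicial, the sets $\operatorname{mid}(F)$ form a simplicial complex $L_Q$ isomorphic to the boundary of $P/Q$.
\end{lemma}

\begin{proof}
Let $F=M^{r,n}$ be a proper face with $r\ge3$. The facets of $F$ containing $Q_i$ are the $F_j$ with $i+2\le j\le i+r-1$. So $F/Q_i$ has dimension $r-3$ and has $r-2$ facets, and is a simplex. By Theorem~\ref{background}(3), $e(F)$ is the number of quadrilaterals in $F$; this also holds when $r=2$. Counting pairs $Q\subseteq F$ gives the formula for $E_r$.

Each of the facets $F_j$ just listed omits exactly one element, $x_j$, of $\operatorname{mid}(F)$. So the faces between $Q_i$ and $F$ correspond to the subsets of $\operatorname{mid}(F)$, and $F$ is the smallest face containing $Q_i\cup\operatorname{mid}(F)$. This proves the last statement.
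\end{proof}

The \emph{defect} of $P$ is the vector $\delta=(\delta_1,\ldots,\delta_m)$, where $\delta_i=h'_i-h'_{d-i}$. It is zero exactly when the $f$-vector satisfies the Dehn--Sommerville equations.

\begin{theorem}\label{defect}
For every multiplicial $d$-polytope $P$,
$$h_i(P)=h'_i(P)+\sum_Qh_{i-2}(P/Q)\qquad\mbox{and}\qquad\delta_i(P)=\sum_Qg_{i-1}(P/Q).$$
In particular, $\delta_1$ is the number of quadrilaterals of $P$.
\end{theorem}

\begin{proof}
Since $g(F,t)=1+e(F)t$ for every proper face, Lemma~\ref{quotient} gives
\begin{equation}\label{hh}
h(P,t)-h'(P,t)=t\sum_rE_r(t-1)^{d-1-r}=t\sum_Qh(P/Q,t).
\end{equation}
This is the first formula. The second follows from it, because $h_i(P)=h_{d-i}(P)$ and $h_{d-i-2}(P/Q)=h_{i-1}(P/Q)$.
\end{proof}

Thus $g_i=h'_i-h'_{i-1}+\delta_{i-1}$ for $1\le i\le d/2$, with $\delta_0=0$. It follows that
\begin{equation}\label{coordinates}
(1,f_0,\ldots,f_{d-2})\longmapsto(1,g_1,\ldots,g_{\lfloor d/2\rfloor},\delta_1,\ldots,\delta_m)
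\end{equation}
is given by an automorphism of $\Z^d$. So the flag vector carries the same information as the pair $(g,\delta)$. To construct examples we need the following.

\begin{lemma}\label{pyramid}
Let $F$ be a simplex, a quadrilateral, or a multiplex of dimension at least three, with its multiplex order. Insert a new vertex $w$ in this order between the ends of every short diagonal of $F$. Then the pyramid over $F$ with apex $w$ is a multiplex in the resulting order.
\end{lemma}

\begin{proof}
We may assume $F=M^{r,n}$ with $n>r$. Then $x_{n-r}<w<x_r$, so in the new order $w$ has an index $j$ with $n-r+1\le j\le r$. For such $j$, the facet $F_j$ of $M^{r+1,n+1}$ contains all vertices but the $j$th. So $M^{r+1,n+1}$ is a pyramid over $F_j$, and $F_j$ is $M^{r,n}$ in the induced order.
\end{proof}

\begin{theorem}\label{characterization}
For an integer vector $\delta=(\delta_1,\ldots,\delta_m)$ the following are equivalent.
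\begin{enumerate}
\item $\delta$ is the defect of a multiplicial $d$-polytope.
\item $\delta$ is the defect of an order-multiplicial $d$-polytope.
\item Either $\delta=0$, or $\delta_1\ge1$ and $(1,\delta_2,\ldots,\delta_m)$ is an $M$-sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). If there is no quadrilateral, then $\delta=0$. Otherwise, by Theorem~\ref{gthm}, each $g(P/Q)$ is the Hilbert function of a standard graded real algebra. Take the direct sum of the positive parts of these algebras, let different summands multiply to zero, and adjoin a unit. By Theorem~\ref{defect}, the resulting standard graded algebra has Hilbert function $(1,\delta_2,\ldots,\delta_m)$. This gives (3).

It remains to show that (3) implies (2). The simplex has defect zero. Let $B=M^{3,4}$, the pyramid over a quadrilateral $Q$, and let $K$ be a simplicial $(d-3)$-polytope. The faces of the free sum $B\oplus K$, other than itself, are the joins of a face $F\ne B$ of $B$ with a face $G\ne K$ of $K$. They are simplices and iterated pyramids over $Q$. Place the vertices of $K$ between the ends of the short diagonal of $Q$. By Lemma~\ref{pyramid}, $B\oplus K$ is order-multiplicial. It has at least eight simplex facets, and it has just one quadrilateral, with quotient $K$.

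Take $\delta_1$ such polytopes, one with $g(K)=(1,\delta_2,\ldots,\delta_m)$ and the others with $K$ a simplex. Form their connected sum along simplex facets \cite[Example 8.41]{Ziegler}, matching the vertices of each pair of glued facets in increasing order. Two linear orders that agree on their common elements have a common extension, so the result is order-multiplicial. Gluing does not change the faces containing a quadrilateral. By Theorem~\ref{defect}, the defect is $\delta$.
\end{proof}

\begin{corollary}\label{dimension}
The flag vectors of multiplicial $d$-polytopes span a space of dimension exactly $d$, and the order-multiplicial polytopes already span it. Every integer point of the Euler hyperplane is an integer affine combination of $f$-vectors of order-multiplicial $d$-polytopes.
\end{corollary}

\begin{proof}
Take $\lfloor d/2\rfloor+1$ simplicial polytopes with the $g$-vectors $(1,\ldots,1,0,\ldots,0)$, and $m$ order-multiplicial polytopes with the nonzero defects $(1,\ldots,1,0,\ldots,0)$. In the coordinates (\ref{coordinates}) these $d$ polytopes give a triangular matrix with ones on the diagonal. The upper bound on the dimension is Bayer's, and also follows from Theorem~\ref{formula}.
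\end{proof}

\section{Ordinary polytopes}

A subset $Y$ of a linearly ordered set is a \emph{Gale subset} if any two elements outside $Y$ are separated by an even number of elements of $Y$.

\begin{definition}[\cite{Bisz-ord}]
An \emph{ordinary polytope} is an order-multiplicial polytope in which every facet is a Gale subset of the vertices.
\end{definition}

Let $d=2m+1\ge5$. The ordinary $d$-polytopes are the polytopes $P^{d,k,n}$, $n\ge k\ge d$, where $x_0,\ldots,x_n$ are the vertices and $k$ is the degree of $x_0$ \cite{Bisz-ord,Dinh}. We use two facts about them. The quadrilaterals of $P^{d,k,n}$ are the sets $\{x_i,x_{i+1},x_{i+k},x_{i+k+1}\}$, $0\le i<n-k$ \cite{BBS}. For $1\le i\le m$, the toric $h$-vector is given by \cite{Bayer04}
\begin{equation}\label{ordinary-h}
h_i(P^{d,k,n})=\binom{k-d+i}{i}+(n-k)\binom{k-d+i-1}{i-1}.
\end{equation}

\begin{proposition}\label{cyclic}
The quotient of $P^{d,k,n}$ by any quadrilateral is the cyclic $(d-3)$-polytope with $k-2$ vertices.
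\end{proposition}

\begin{proof}
The intersection of a Gale subset with an interval is a Gale subset of that interval. So for the $i$th quadrilateral $Q$, each facet of $L_Q$ is a Gale subset of $\{x_{i+2},\ldots,x_{i+k-1}\}$ with $d-3$ elements. By Gale's evenness condition, $L_Q$ is a subcomplex of the boundary of the cyclic polytope. Both are spheres of dimension $d-4$, so they are equal.
\end{proof}

The next theorem contains the conjecture of \cite{BBS}, which asserts that the listed $f$-vectors span the Euler hyperplane over $\R$.

\begin{theorem}
Let $d\ge5$ be odd. Every integer point of the Euler hyperplane is a unique integer affine combination of the $f$-vectors of the polytopes $P^{d,d+\lfloor i/2\rfloor,d+i}$, $1\le i\le d$. Hence the flag vectors of these polytopes form a basis for the span of all multiplicial flag vectors.
\end{theorem}

\begin{proof}
Put $u=k-d$, $w=n-k$, $G=1/(1-t)$ and $\delta(t)=\sum\delta_it^i$. Equation (\ref{ordinary-h}) says that $g(P^{d,k,n},t)\equiv(1+wt)G^u$ modulo $t^{m+1}$. The cyclic polytope of Proposition~\ref{cyclic} has $g$-polynomial $G^u$ modulo $t^m$, so $\delta(t)\equiv wtG^u$ modulo $t^{m+1}$. By (\ref{coordinates}), we may use
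$$\bigl(g(t)-\delta(t),\ \delta(t)/t\bigr)=(G^u,\ wG^u)\in\Z[t]/(t^{m+1})\oplus\Z[t]/(t^m)$$
as integer coordinates, and we must show that the $d$ listed polytopes give a basis of this group.

They have parameters $(u,w)=(u,u+1)$ for $0\le u\le m$, and $(u,w)=(u,u)$ for $1\le u\le m$. Subtracting in pairs gives the vectors $(0,G^u)$, $1\le u\le m$. Now $G$ is a unit and $G-1=t+t^2+\cdots$, so any $l$ consecutive powers of $G$ form a basis of $\Z[t]/(t^l)$. Thus the differences form a basis of the second summand, and the vectors with $w=u+1$ project to a basis of the first.
\end{proof}

\section{Toric $h$-vectors}

The \emph{windows} of $M^{r,n}$ are the sets $T_i=\{x_i,\ldots,x_{i+r}\}$, $0\le i\le n-r$, and its \emph{walls} are the sets $T_i\cap T_{i+1}$. Bayer \cite{Bayer05} proved that the windows triangulate the multiplex. She used them to triangulate the boundary of an ordinary polytope without changing its $h$-vector. We apply her triangulation to all order-multiplicial polytopes and show that it is polytopal.

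The only faces of the window triangulation not contained in the boundary of $M^{r,n}$ are the windows and the walls. Indeed, a subset of $T_i$ that omits some $x_j$ with $i<j<i+r$ lies in $F_j$, and $\{x_{i+1},\ldots,x_{i+r-1}\}$ lies in $F_i$. Each of the two remaining proper subsets of $T_i$ is a wall, $F_0$ or $F_n$.

\begin{proposition}\label{triangulation}
Let $P$ be an order-multiplicial $d$-polytope. The windows of its proper faces generate a triangulation $\Delta$ of its boundary. This complex is isomorphic to the boundary of a simplicial $d$-polytope, and $h(\Delta)=h(P)$.
\end{proposition}

\begin{proof}
Give the $j$th vertex of $P$ the height $N^j$, with $N$ large. In a proper face, the only affine dependence on $T_i\cup T_{i+1}$ is that of the quadrilateral $Q_i$. It has the ends of the short diagonal, which lie in the wall, on one side, and $x_i$ and $x_{i+r+1}$ on the other. The height of $x_{i+r+1}$ dominates the other three, so the piecewise linear extension of the heights is strictly convex across the wall. Hence the windows form the regular triangulation of the face induced by the heights. Such triangulations agree on common faces, and this defines $\Delta$.

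Place the origin in the interior of $P$. On the fan over $\Delta$, let $\omega$ be the conewise linear extension of the heights, and let $\ell$ be the conewise linear function equal to $1$ on the boundary of $P$. For small $\epsilon>0$, the function $\ell+\epsilon\omega$ is strictly convex across every cone of codimension one. So $\{\ell+\epsilon\omega\le1\}$ is a simplicial polytope with boundary complex $\Delta$.

A proper face $F$ has $e(F)+1$ windows and $e(F)$ walls. Hence $f_j(\Delta)=f_j+E_j+E_{j+1}$, where $E_j=0$ unless $2\le j\le d-1$. These are the modified face numbers of \cite{Bayer05}. They give $h(\Delta,t)=h'(P,t)+t\sum_rE_r(t-1)^{d-1-r}$, which is $h(P,t)$ by (\ref{hh}).
\end{proof}

Simplicial polytopes are order-multiplicial, so Theorem~\ref{gthm} now gives a characterization.

\begin{theorem}\label{toric}
A vector $(h_0,\ldots,h_d)$ is the toric $h$-vector of an order-multiplicial $d$-polytope if and only if $h_i=h_{d-i}$ for all $i$ and $(g_0,\ldots,g_{\lfloor d/2\rfloor})$ is an $M$-sequence.
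\end{theorem}

\section{A lower bound theorem}

Theorems~\ref{characterization} and \ref{toric} treat $\delta$ and $g$ separately. The inequalities of this section relate them. By Theorem~\ref{background}(2),
$$h'(M^{d,n})=(1,\,n-d+1,\,1,\ldots,1),$$
so every multiplex attains equality in all of them. For ordinary polytopes they follow from the shelling in \cite{Bayer05}.

\begin{theorem}\label{inequalities}
Let $P$ be an order-multiplicial $d$-polytope. If $2\le p\le q$ and $p+q\le d$, then
$$h'_p+h'_{p+1}+\cdots+h'_q\ge q-p+1.$$
\end{theorem}

We work in the face ring of the complex $\Delta$ of Proposition~\ref{triangulation}; see \cite{Sta96} for background. Put $s=q-p+1$. Take a variable $X_v$ for each vertex, and generic real linear forms $\theta_1,\ldots,\theta_{d-1}$. For each facet $T$ of $\Delta$, fix a nonzero common zero $\xi_T$ of these forms that is supported on $T$. It is unique up to scale, and its $d$ coordinates on $T$ are all nonzero. For a homogeneous polynomial $y$, write $y(T)=y(\xi_T)$.

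For a Cohen--Macaulay subcomplex $\Gamma\subseteq\Delta$ of dimension $d-1$, let
$$A(\Gamma)=\R[\Gamma]/(\theta_1,\ldots,\theta_{d-1}).$$
We use this only for $\Delta$ itself and for balls. The ring $A(\Gamma)$ is Cohen--Macaulay of dimension one, and $\dim A(\Gamma)_i=h_0(\Gamma)+\cdots+h_i(\Gamma)$. Its zero set is the union of the lines through the points $\xi_T$, $T\in\Gamma$. Away from the origin it is locally defined by linear equations, and it has no embedded component, so it is reduced. Thus
\begin{equation}\label{points}
y=0\mbox{ in }A(\Gamma)\quad\Longleftrightarrow\quad y(T)=0\mbox{ for all facets $T$ of }\Gamma.
\end{equation}

Let $Q=\{a'<a<b<b'\}$. A face of $P$ that contains $a$ and $b$ contains $Q$, and exactly two of its windows contain $a$ and $b$. So the facets of $\Delta$ containing $ab$ are the \emph{lower facets} $\{a',a,b\}\cup\sigma$ and the \emph{upper facets} $\{a,b,b'\}\cup\sigma$, where $\sigma$ is a facet of $L_Q$. The last vertex of a lower facet is $b$, and that of an upper facet is $b'$. Put $A_Q=A(\st\{a',a,b\})$. This star has the same $h$-numbers as $L_Q$.

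\begin{lemma}\label{local}
Let $y$ and $u$ be forms of degrees $p-1$ and $q-2$. Suppose that $y$ vanishes on the upper facets of $Q$, and that $X_b^{s-1}y=X_au$ on the lower facets. Then the class of $u$ lies in $X_b^{s-1}X_{a'}A_Q$.
\end{lemma}

\begin{proof}
By (\ref{points}), $y=0$ in $A(\st\{a,b,b'\})$. The face ideal of this star is generated by $X_{a'}$ and the face ideal of $\st\{a,b\}$. So $y=X_{a'}y'$ in $A_Q$, with $\deg y'=p-2$. By (\ref{points}) again,
$$X_b^{s-1}X_{a'}y'=X_au\quad\mbox{in }A_Q.$$

Let $H=A_Q/(X_a)$. Two of the $d-1$ linear relations express $X_b$ and $X_{a'}$ as generic linear forms in the vertices of $L_Q$. The others become a generic linear system of parameters for $\R[L_Q]$. Now $L_Q$ is the boundary of a simplicial $(d-3)$-polytope, and $(p-2)+(q-1)\le d-3$. Hence multiplication by $X_b^{s-1}X_{a'}$ is injective from $H_{p-2}$ to $H_{q-1}$. Indeed, this is a Zariski open condition, and by Theorem~\ref{gthm} it holds for suitable parameters when both forms equal $\eta$.

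So $y'$ is a multiple of $X_a$ in $A_Q$. By (\ref{points}), $X_a$ is not a zero divisor in $A_Q$, and we may cancel it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequalities}]
For each $Q$, choose a space $V_Q$ of forms of degree $q-2$ that maps isomorphically onto a complement of $X_b^{s-1}X_{a'}(A_Q)_{p-3}$ in $(A_Q)_{q-2}$. Since $X_b$ and $X_{a'}$ are not zero divisors in $A_Q$,
$$\dim V_Q=\sum_{i=p}^qh_{i-2}(P/Q).$$
Let $z$ be the last vertex of $P$, and put $A_z=A(\st z)$. Choose a space $V_z$ of forms of degree $q-1$ that maps isomorphically onto a complement of $X_z^{s-1}(A_z)_{p-1}$ in $(A_z)_{q-1}$. The link of $z$ is the boundary of a simplicial $(d-1)$-polytope, so its $h$-numbers are positive, and $\dim V_z\ge s-1$.

Let $v$ be the first vertex of $P$. Choose a facet $T^*$ of $\Delta$ that contains $v$ but not $z$, and let $w$ be its last vertex. Choose a $p$-element set $\rho$ with $\{v,w\}\subseteq\rho\subseteq T^*$, and let $\mu$ be the product of the variables in $\rho\setminus\{w\}$.

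Write $|x|$ for the position of a vertex $x$ in the order, and put $\theta=\sum_xN^{|x|}X_x$. Consider the linear map
$$\Psi_N:A(\Delta)_{p-1}\oplus\bigoplus_QV_Q\oplus V_z\oplus\R\longrightarrow A(\Delta)_q$$
that sends $(y,(u_Q),u_z,\lambda)$ to
$$\theta^sy-\sum_QN^{s|b|}X_aX_bu_Q-N^{s|z|}X_zu_z-\lambda N^{s|w|}X_w^s\mu,$$
where $ab$ is the short diagonal of $Q$. We claim that $\Psi_N$ is injective for large $N$.

Evaluate $\Psi_N$ at a facet $T$ with last vertex $x$, divide by $N^{s|x|}X_x(T)^s$, and let $N\to\infty$. The limit is
\begin{equation}\label{limit}
y(T)-\sum_{Q:\ T\text{ lower for }Q}\frac{X_au_Q}{X_b^{s-1}}(T)-\chi(x=z)\frac{u_z}{X_z^{s-1}}(T)-\chi(x=w)\lambda\mu(T),
\end{equation}
where $\chi$ is $1$ if its argument is true and $0$ otherwise. Injectivity is an open condition. So it suffices to show that if (\ref{limit}) vanishes for all $T$, then $y$, the $u_Q$, $u_z$ and $\lambda$ are all zero.

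First let $T$ contain $z$. Then $T$ is not a lower facet, since $b<b'$ for every quadrilateral. Also $z\ne w$. So $u_z=X_z^{s-1}y$ in $A_z$, and the choice of $V_z$ gives $u_z=0$.

Next suppose that some $u_Q$ is nonzero, and choose such a $Q$ with $b$ as large as possible. Let $T$ be an upper facet of $Q$. If $T$ is a lower facet of another quadrilateral $Q'$, then the short diagonal of $Q'$ ends at $b'>b$, so $u_{Q'}=0$. The first vertex of $T$ is $a>a'$, so $v\notin T$ and $\mu(T)=0$. Hence both $y$ and $\mu$ vanish on the upper facets of $Q$. By (\ref{limit}) on the lower facets, Lemma~\ref{local} applies to $y-\chi(b=w)\lambda\mu$ and $u_Q$. The choice of $V_Q$ then gives $u_Q=0$, a contradiction.

Now (\ref{limit}) shows that $y(T)=0$ unless $\rho\subseteq T$. Since $\Delta$ is polytopal, the facets not containing $\rho$ generate a ball, which consists of all faces not containing $\rho$. Its face ideal is obtained from that of $\Delta$ by adding one monomial of degree $p$. As $\deg y=p-1$, (\ref{points}) gives $y=0$ in $A(\Delta)$. Finally, taking $T=T^*$ gives $\lambda=0$. This proves the claim.

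Comparing dimensions, and using $h(\Delta)=h(P)$, we get
$$\sum_{i=p}^qh_i(P)\ge\sum_Q\sum_{i=p}^qh_{i-2}(P/Q)+s.$$
By Theorem~\ref{defect}, this is the stated inequality.
\end{proof}

\begin{theorem}\label{lbt}
Let $P$ be an order-multiplicial $d$-polytope with $n+1$ vertices. For $0\le j\le d-3$,
$$f_j(P)\ge f_j(M^{d,n})=\binom{d+1}{j+1}+(n-d)\binom{d-1}{j}.$$
If $P$ has at most $n-d$ quadrilaterals, this holds for $j=d-2$ and $j=d-1$ as well.
\end{theorem}

\begin{proof}
The two polytopes have the same $h'_0$ and $h'_1$, so
$$f_j(P)-f_j(M^{d,n})=\sum_{i=2}^{j+1}\binom{d-i}{d-1-j}(h'_i(P)-1).$$
The binomial coefficients are nonnegative and weakly decreasing in $i$. By summation by parts, it suffices that $\sum_{i=2}^q(h'_i-1)\ge0$ for $2\le q\le j+1$. For $q\le d-2$ this is Theorem~\ref{inequalities} with $p=2$. The two remaining terms are $h'_{d-1}-1=n-d-\delta_1$ and $h'_d-1=0$.
\end{proof}

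\section{The largest facet}

In answer to a question of Bisztriczky, Bayer \cite{Bayer04} constructed order-multiplicial 4-polytopes with $q$ vertices, of which $\lceil(2q+2)/3\rceil=\lfloor(2q+4)/3\rfloor$ lie on one facet. We show that this is best possible and find the maximum in all dimensions. Our construction keeps her idea of using one new vertex for each two consecutive facets of the base.

\begin{theorem}
Let $d\ge4$ and $q\ge d+1$. The maximum number of vertices on a facet of an order-multiplicial $d$-polytope with $q$ vertices is
$$\min\left\{q-1,\ \left\lfloor\frac{2q+2d-4}{3}\right\rfloor\right\}.$$
\end{theorem}

\begin{proof}
Put $r=d-1$. The number $n+1$ is at most the stated minimum exactly when $q\ge n+1+K$, where
$$K=\max\{1,\lceil(n-2r+3)/2\rceil\}.$$

Suppose that $M=M^{r,n}$ is a facet of an order-multiplicial polytope. For each of the indices $j$ with $r-1\le j\le n-r+1$, the ridge $F_j$ of the polytope has $2r-2>r$ vertices. Let $M'$ be the other facet containing $F_j$. By the definition of a multiplex, a facet of $M'$ of this size consists of the $r-1$ vertices on either side of an omitted vertex of $M'$. That vertex lies between $x_{j-1}$ and $x_{j+1}$, and it is not in $M$. A vertex outside $M$ can serve in this way for at most two values of $j$. There is always at least one vertex outside $M$, so $q\ge n+1+K$.

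Conversely, let $q\ge n+1+K$. If $n=r$, a simplicial polytope will do, so assume $n>r$. Let $C\subset\R^d$ be a cone over $M=M^{r,n}$, with generators $x_0,\ldots,x_n$. Let $\lambda_j$ be a linear functional that is nonnegative on $C$ and defines $F_j$.

We first show that for $0\le l<n$ there is a vector on which $\lambda_0,\ldots,\lambda_l$ are positive and $\lambda_{l+1},\ldots,\lambda_n$ are negative. The $\lambda_j$ generate a cone over the dual multiplex. The relative boundary of a wall lies in the boundary of the multiplex, so the wall is a full hyperplane section. Thus for $0\le i<n-r$, the hyperplane spanned by $\lambda_{i+1},\ldots,\lambda_{i+r}$ strictly separates the earlier $\lambda_j$ from the later ones. A small perturbation gives these $r$ independent vectors any desired signs. Take $i=\min\{l,n-r-1\}$.

Let $\Pi=\{r-\frac12+2l:0\le l<K\}$. Its least element is $r-\frac12$, and its greatest is at least $n-r+\frac12$ and less than $n$. By the last paragraph we can choose vectors $y_\pi\in\R^d$, $\pi\in\Pi$, such that whenever $\pi,\pi+2\in\Pi$,
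\begin{equation}\label{signs}
\lambda_j(y_{\pi+2}-y_\pi)\quad\mbox{is positive for $j<\pi+1$ and negative for $j>\pi+1$.}
\end{equation}
Let $P$ be a bounded cross-section of the pointed cone in $\R^{d+1}$ generated by the vectors $(x_i,0)$ and $w_\pi=(y_\pi,1)$. It has $M$ as a facet. Perturb the $y_\pi$, preserving (\ref{signs}), so that no $w_\pi$ lies in a hyperplane spanned by other generators. Then every proper face of $P$ is an iterated pyramid over its intersection with $M$, and the apexes are the $w_\pi$ that it contains. Order the $x_i$ and $w_\pi$ by their subscripts.

Suppose that a proper face contains $Q_i$ and $w_\pi$. We claim that $i+1<\pi<i+r$. Let $\Phi$ be a nonzero functional that is nonnegative on the cone and vanishes on the face. It is nonnegative on $C$ and vanishes on $Q_i$, so
$$\Phi(y,t)=\sum_{j=i+2}^{i+r-1}c_j\lambda_j(y)+ct,\qquad c_j\ge0.$$
Not all $c_j$ are zero, since $\Phi(w_\pi)=0$. If $\pi>i+r$, then $\pi-2\in\Pi$, and (\ref{signs}) gives $\Phi(w_{\pi-2})<0$. If $\pi<i+1$, then $\pi<n-r$, so $\pi+2\in\Pi$, and (\ref{signs}) gives $\Phi(w_{\pi+2})<0$. Both are impossible, and the claim follows.

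By Lemma~\ref{pyramid}, $P$ is order-multiplicial. It has at most $n+1+K$ vertices. The facet that meets $M$ in $F_0$ is a simplex. Stacking repeatedly on simplex facets raises the number of vertices to $q$. This preserves the facet $M$ and creates only simplex faces, so the polytope stays order-multiplicial.
\end{proof}

\section{Conclusion}

The linear equations on flag vectors of multiplicial polytopes are now all known. Three questions about inequalities remain open. First, Theorem~\ref{lbt} does not cover the ridges and facets of polytopes with more than $n-d$ quadrilaterals. Since $f_{d-1}-f_0=\sum_{i=2}^{d-1}(h'_i-1)$, its proof shows that both cases would follow from the single inequality $f_{d-1}\ge f_0$. Second, the proofs in Sections 4 and 5 use the vertex order, and we do not know whether their conclusions hold for all multiplicial polytopes. For Theorem~\ref{toric} this is a case of the problem of whether the toric $g$-vector of every polytope is an $M$-sequence; see \cite{Braden}. Third, we have characterized $g$ and $\delta$ separately for order-multiplicial polytopes, but we have not determined which pairs $(g,\delta)$ occur together.

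\end{document}
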